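\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\thomp}{\text{\tt Hom}_+}
\newcommand{\zz}{{{\mathbb Z}_2}}
\newcommand{\dr}{{\mathbb R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\wti}{\widetilde}
\newcommand{\pr}{\noindent{\bf Proof. }}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A stable converse to the Lov\'asz bound]
{A stable converse to the Lov\'asz bound\\ and the scope of test graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complexes $\thom(T,G)$ give lower bounds for the chromatic number
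of $G$. We study how much these bounds can detect.

For every triangle-free graph $T$ we show that $\thom(T,K_n)$ agrees
with the space of equivariant maps $\thom(K_2,T)\ra S^{n-2}$ up to
dimension $2n-O(|V(T)|)$. It follows that
\begin{quote}
{\it for every graph, the bound $\chi\geq\ind\thom(K_2,-)+2$ becomes an
equality after sufficiently many long generalized Mycielski
constructions.}
\end{quote}
We also compute the Stiefel-Whitney height of $\thom(T,K_n)$ for
$n\geq|V(T)|$, and characterize the triangle-free Stiefel-Whitney test
graphs. None of them improves on $K_2$.

Finally, we give a necessary and sufficient condition for a graph to be
homomorphically equivalent to a homotopy test graph. Almost all graphs
satisfy it, but not all. Some triangle-free homotopy test graphs improve
on $K_2$ by an arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction}

A graph coloring induces an equivariant map between associated spaces,
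and the topological method bounds chromatic numbers by ruling out such
maps. This paper concerns the opposite direction. We ask when an
equivariant map can be turned into a coloring, and which chromatic
numbers the method can reach.

\subsection{$\thom$ complexes and the Lov\'asz bound.}

Graphs are finite, undirected, and have no loops. We write $G\times H$
for the categorical product and $G^r$ for its powers. Two graphs are
{\it homomorphically equivalent} if each has a homomorphism to the other.

We use the following realization of the complex $\thom(T,G)$ from
\cite{BK1}. A point $f$ assigns to each $u\in V(T)$ a probability vector
$f_u$ on $V(G)$. For each edge $uw$ of $T$, every vertex in the support
of $f_u$ must be adjacent to every vertex in the support of $f_w$. The
cells are indexed by the supports. Points compose like stochastic
matrices, so composition is continuous and associative.

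Put $B(G)=\thom(K_2,G)$, and let $\tau$ be its free involution
$(a,b)\mapsto(b,a)$. The map $(a,b)\mapsto a-b$ identifies $B(K_n)$ with
an antipodal sphere $S^{n-2}$ in the hyperplane $\dr^n_0\subset\dr^n$ of
vectors with zero sum. For a free $\zz$-space $Z$, the {\it index}
$\ind Z$ is the least $d$ for which there is a $\zz$-map $Z\ra S^d$. The
{\it height} $h(Z)$ is the largest $k$ for which the $k$th power of the
Stiefel-Whitney class of $Z$ is nonzero. The bound of Lov\'asz \cite{Lo}
can be stated as
\begin{equation}\label{eq:lov}
\chi(G)\geq\ind B(G)+2\geq h(B(G))+2 .
\end{equation}
It has no literal converse: no invariant of the $\zz$-homotopy type of
$B(G)$ determines $\chi(G)$, see Matsushita \cite{Ma2}.

\subsection{The statement of the stable converse.}

Composition defines a map
\[
\ev:\thom(T,K_n)\ra\Map_\zz(B(T),S^{n-2}).
\]
A map is called $c$-connected if it is bijective on $\pi_i$ for $i<c$,
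and surjective on $\pi_c$.

\begin{thm}\label{thm:stable}
If $T$ is a triangle-free graph with $v$ vertices and $n\geq 2v+2$, then
$\ev$ is $(2n-3v-2)$-connected.
\end{thm}

Babson and Kozlov \cite{BK2} computed the cohomology of
$\thom(C_{2r+1},K_n)$ up to dimension $n-2$. Schultz \cite{S1} identified
the direct limit of the spaces $\thom(C_{2r+1},G)$, as $r\ra\infty$, with
a space of equivariant maps. In Theorem~\ref{thm:stable} the graph $T$
stays fixed, and it is the number of colors that grows.

The {\it generalized Mycielskian} $M_L(G)$, $L\geq1$, is obtained from
$V(G)\times\{0,\dots,L\}$ as follows. Join $(u,i)$ to $(w,j)$ if
$uw\in E(G)$ and either $|i-j|=1$ or $i=j=0$. Then collapse level $L$ to
a single apex. Clearly $\chi(M_L(G))\leq\chi(G)+1$. Stiebitz \cite{St}
proved that equality holds at every step when one starts from $K_2$.
Equality can fail for other graphs, see \cite{Ta}. Csorba \cite{Cs} showed
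that $B(M_L(G))$ is $\zz$-homotopy equivalent to the suspension of $B(G)$.
For the $N$th iterate this gives
\begin{equation}\label{eq:susp}
B(M_L^N(G))\simeq_\zz B(G)*S^{N-1}.
\end{equation}

\begin{thm}\label{thm:conv}
Let $G$ be any graph without isolated vertices, and let $N\geq6|V(G)|$.
Then, for all sufficiently large $L$,
\[
\chi(M_L^N(G))=\ind B(M_L^N(G))+2 .
\]
\end{thm}

Here $G$ may contain triangles. Since a suspension raises the index by at
most one, we obtain a converse to the theorem of Stiebitz.

\begin{crl}
For $G$ as above, $\chi(M_L^N(G))=\chi(G)+N$ for all $L$ and $N$ if and
only if $\ind(B(G)*S^{N-1})=\chi(G)+N-2$ for all $N$.
\end{crl}

The closest earlier result is due to Wrochna \cite{Wr}, who approximates
$\zz$-maps by homomorphisms after replacing $G$ with a fine refinement.
In Theorem~\ref{thm:conv} the graph $G$ is not refined, and it remains a
subgraph. Mycielskians were used to measure the coindex in \cite{STW}.

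\subsection{Stiefel-Whitney test graphs.}\label{ss:sw}

Let $\gamma$ be an involution of $T$ which flips an edge. Then
$\Gamma=\{1,\gamma\}$ acts freely on each $\thom(T,H)$. We call $T$ a
{\it Stiefel-Whitney test graph} if
\begin{equation}\label{eq:sw}
h(\thom(T,K_n))\leq n-\chi(T)\quad\text{for all }n\geq\chi(T).
\end{equation}
This is the property which yields $\chi(H)\geq h(\thom(T,H))+\chi(T)$.
Kozlov's definition \cite{Ko} requires equality in \eqref{eq:sw}, so all
his test graphs are included. For odd cycles, \eqref{eq:sw} was
conjectured in \cite{BK2}, proved there for odd $n$, and proved in general
by Schultz, see \cite{S1}.

Put $Y=B(T)/\tau$ and $R=H^*(S^\infty\times_\Gamma Y;\zz)$. Let
$x\in R^1$ be the class of the double cover $S^\infty\times_\Gamma B(T)$,
and let $y\in R^1$ be the class pulled back from $S^\infty/\Gamma$. Set
\[
\nu(j)=\max\{\,i\mid x^j\in y^iR\,\}.
\]
Over a flipped edge $x$ restricts to $y$. Hence $x^j\neq0$ and
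$\nu(j)\leq j$.

\begin{thm}\label{thm:height}
If $T$ is triangle-free and $n\geq|V(T)|$, then
\[
h(\thom(T,K_n))=\nu(n-1)-1 .
\]
\end{thm}

\begin{thm}\label{thm:class}
Let $T$ be a triangle-free graph with an involution flipping an edge, and
let $m=\chi(T)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is a Stiefel-Whitney test graph.
\item[(b)] The inequality in \eqref{eq:sw} holds for all sufficiently
large $n$.
\item[(c)] $\nu(j)\leq j-m+2$ for all $j\geq m-2$.
\item[(d)] $h(\thom(T,H))+m\leq h(B(H))+2$ whenever
$\thom(T,H)\neq\emptyset$.
\end{enumerate}
These conditions can be decided by a finite computation, and they imply
$\chi(T)=h(B(T))+2$.
\end{thm}

Schultz \cite{S1} proved that odd cycles never give a better height bound
than $K_2$. By (d), the same is true of every triangle-free
Stiefel-Whitney test graph.

\begin{rem}
{\rm Triangles must be excluded. Let $T=M_1^2(G)$, which is $G$ with two
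universal vertices added, and let $\gamma$ swap these two. In a cell of
$\thom(T,K_n)$ they use at most $n-\chi(G)$ colors together. Thus
$\thom(T,K_n)$ maps equivariantly to the $(n-\chi(T))$-skeleton of
$B(K_n)$, and \eqref{eq:sw} holds. If $G$ has girth at least $5$, then
$\ind B(G)\leq1$, see subsection~\ref{ss:girth}. So $h(B(T))\leq3$,
however large $\chi(T)$ is.}
\end{rem}

\subsection{Homotopy test graphs.}

A graph $T$ is a {\it homotopy test graph} if $\chi(H)\geq\chi(T)+k+1$
whenever $\thom(T,H)$ is $k$-connected, $k\geq-1$. Bj\"orner and Lov\'asz
conjectured that this inequality holds in general. It does for complete
graphs \cite{BK1}, for odd cycles \cite{BK2}, for bipartite graphs with an
edge \cite{Ma1}, and for further families \cite{DS,S1,S2}. Hoory and
Linial \cite{HL} found a counterexample, and Schultz \cite{S2} showed that
it fails even for many stable Kneser graphs. We determine what survives
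of the conjecture up to homomorphic equivalence.

Let $G$ have an edge. For $\emptyset\neq S\subseteq[r]$, let $\Delta^S$ be
the corresponding face of $\Delta^{r-1}$. We view $\thom(G^S,H)$ as the
set of points of $\thom(G^r,H)$ which depend only on the coordinates in
$S$.

\begin{df}
An {\bf $r$-transition} from $G$ to $H$ is a continuous map
$\sigma:\Delta^{r-1}\ra\thom(G^r,H)$ with
$\sigma(\Delta^S)\subseteq\thom(G^S,H)$ for all $S$. We let $j_r(G)$ be
the least $n$ for which there is an $r$-transition from $G$ to $K_n$.
\end{df}

We have $\chi(G)=j_1(G)\leq j_2(G)\leq\dots$, and disjoint palettes give
$j_r(G)\leq r\chi(G)$. The number $j_2(G)$ has an elementary meaning. It
is the least number of colors with which $G\times G$ can be recolored, one
vertex at a time, from a coloring depending only on the first coordinate
to one depending only on the second.

\begin{thm}\label{thm:reach}
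Let $\chi(G)=m\geq2$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some homotopy test graph $T$ gives the exact bound for $G$:
there is $k\geq-1$ such that $\thom(T,G)$ is $k$-connected and
$m=\chi(T)+k+1$.
\item[(b)] $G$ is homomorphically equivalent to a homotopy test graph.
\item[(c)] $G^m$ is a homotopy test graph.
\item[(d)] $j_r(G)\geq m+r-1$ for $2\leq r\leq m-3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ex}
The conditions of Theorem~\ref{thm:reach}
\begin{enumerate}
\item[(a)] hold if $\chi(G)\leq2h(B(G))+2$, in particular for all graphs
with $2\leq\chi(G)\leq4$, and for all Kneser and stable Kneser graphs;
\item[(b)] hold for some graphs of any prescribed chromatic number
$m\geq3$ and arbitrarily large girth;
\item[(c)] hold for the random graph $G(N,1/2)$ with probability tending
to $1$;
\item[(d)] fail for some graph with chromatic number $8$.
\end{enumerate}
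\end{thm}

So the Bj\"orner--Lov\'asz conjecture is true up to homomorphic
equivalence for almost all graphs, and yet there is a graph whose
chromatic number no homotopy test graph detects. Moreover, the analog of
Theorem~\ref{thm:class}(d) fails for homotopy test graphs.

\begin{crl}\label{crl:beyond}
For every $m\geq3$ there is a triangle-free homotopy test graph $T$ with
$\chi(T)=m$ and the following property. For every $k\geq0$ there is a
graph $H$ such that $\thom(T,H)$ is $k$-connected and
$\ind B(H)\leq2k+3$. Thus $T$ gives $\chi(H)\geq m+k+1$, whereas
\eqref{eq:lov} gives at most $2k+5$.
\end{crl}

We do not classify the Stiefel-Whitney test graphs which contain
triangles, nor the individual homotopy test graphs within an equivalence
class.

\subsection{Plan of the paper.}

Section 2 derives Theorems~\ref{thm:conv} and~\ref{thm:class} from
Theorems~\ref{thm:stable} and~\ref{thm:height}. The latter two are proved
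in Section 3, by applying the $\thomp$ construction of \cite{BK2} to all
induced subgraphs at once. In Section 4 we introduce long joins of graphs
and prove Theorem~\ref{thm:reach}. Section 5 contains the proofs of
Theorem~\ref{thm:ex} and Corollary~\ref{crl:beyond}.

\section{From equivariant maps to colorings}

\subsection{Discs of colorings.}\label{ss:disc}

\begin{df}
An {\bf $N$-disc of $n$-colorings} of $G$ assigns to each $z\in D^N$ and
$w\in V(G)$ a probability vector $b(z)_w$ on $[n]$, continuously in $z$,
so that
\begin{enumerate}
\item[(D1)] $b(z)_w$ and $b(-z)_{w'}$ have disjoint supports whenever
$ww'\in E(G)$;
\item[(D2)] $b(z)_w$ does not depend on $w$ when $|z|=1$.
\end{enumerate}
\end{df}

We may always assume that, for some $\delta>0$,
\begin{enumerate}
\item[(D3)] $b(z)_w$ and $b(z')_{w'}$ have disjoint supports whenever
$ww'\in E(G)$ and $|z+z'|\leq\delta$.
\end{enumerate}
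Indeed, subtract $1/(2n)$ from all entries, replace the negative ones by
$0$, and normalize. By uniform continuity, a color which survives in
$b(z')_{w'}$ had positive weight in the original $b(-z)_{w'}$, provided
that $\delta$ is small.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:conv}.}
Put $u=|V(G)|$, $X=B(G)$, and $n=\ind(X*S^{N-1})+2$. Then $n\geq N+2$. By
\eqref{eq:lov} and \eqref{eq:susp}, it suffices to color $M_L^N(G)$ with
$n$ colors. We first construct an $N$-disc of $n$-colorings of $G$.

The graph $T=G\times K_2$ is bipartite. Let $\gamma$ be its involution
coming from $K_2$. A point of $P=\thom(T,K_n)$ is a pair $(f^+,f^-)$ of
assignments on $V(G)$, and $\gamma$ swaps them. The complex $B(T)$
consists of two copies of $X$ exchanged by $\tau$. So $\ev$ is a
$\gamma$-equivariant map
\[
P\ra M=\Map(X,S^{n-2}),\qquad(\gamma\varphi)(\xi)=-\varphi(\tau\xi).
\]
It is $N$-connected by Theorem~\ref{thm:stable}, since $n\geq4u+2$ and
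$2n-6u-2\geq N$. The projection $T\ra K_2$ embeds $B(K_n)$ in $P$, and
$\ev$ identifies this subspace with the constant maps.

View $X*S^{N-1}$ as $X\times D^N$, with $X\times\{z\}$ collapsed for each
$|z|=1$. A $\zz$-map from this join to $S^{n-2}$ is then an equivariant
map $\varphi:D^N\ra M$ which sends $S^{N-1}$ to the constant maps. Define
$\psi:S^{N-1}\cup\{0\}\ra P$ by $\psi=\varphi$ on $S^{N-1}$, and by
$\psi(0)=(c,c)$, where $c$ is any $n$-coloring of $G$.

The fixed set $M^\gamma=\Map_\zz(X,S^{n-2})$ is connected, because
$\dim X\leq u-2<n-2$. After an equivariant homotopy of $\varphi$ we may
therefore assume that $\varphi=\ev\circ\psi$ on $S^{N-1}\cup\{0\}$. The
disc is obtained from this subspace by attaching free pairs of cells of
dimension at most $N$. As $\ev$ is $N$-connected, we can lift $\varphi$,
up to a homotopy relative to the boundary, over one cell of each pair. We
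use $\gamma$ for the other cell. This extends $\psi$ equivariantly to
$D^N$, and $b(z)=\psi(z)^+$ is the required disc. We arrange (D3).

Next, give each vertex of $M_L^j(G)$ a position $p\in D^j$. For $j=0$ set
$p=0$, and then put
\[
p(w,i)=\bigl(\sqrt{1-s^2}\,p(w),\,s\bigr),\qquad s=(-1)^i\,i/L .
\]
This is well defined at the apex. By induction, the positions of adjacent
vertices satisfy $|p+p'|\leq j(1/L+\sqrt{2/L})$. For $j=N$ and large $L$
this is at most $\delta$.

A vertex of $M_L^N(G)$ either lies over a vertex $w$ of $G$, or lies over
one of the apexes. In the second case $|p|=1$, and we let $w$ be
arbitrary. Color the vertex by any element of the support of $b(p)_w$. By
(D2), for two adjacent vertices we may take the corresponding vertices of
$G$ to be adjacent. By (D3) their colors differ. \qed

\subsection{Heights and twisted products.}\label{ss:heights}

Chains in this subsection are cellular, with coefficients in $\zz$. Let
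$Z$ be a finite complex with an involution $\gamma$ which permutes the
cells freely. We use the homological description of height, going back to
Yang \cite{Ya}:
\begin{quote}
{\it $h(Z)\geq k$ if and only if there is an equivariant chain map
$C_*(S^k)\ra C_*(Z)$ preserving the augmentation.}
\end{quote}
For the standard cell structure on $S^k$, such a map is a sequence of
chains $c_0,\dots,c_k$, with $c_0$ of augmentation $1$ and
$\partial c_i=(1+\gamma)c_{i-1}$. By the Smith sequence, this says exactly
that the $k$th power of the Stiefel-Whitney class is nonzero on the image
of $c_k$ in $Z/\gamma$. It follows that height does not decrease along
equivariant chain maps preserving the augmentation. Tensoring augmented
complexes gives
\begin{equation}\label{eq:join}
h(Z*Z')\geq h(Z)+h(Z')+1 .
\end{equation}

We return to the notation of subsection~\ref{ss:sw}. Up to homotopy,
$S^k\times_\Gamma Y$ is a sphere bundle over $S^\infty\times_\Gamma Y$
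with Euler class $y^{k+1}$. By the Gysin sequence,
\begin{equation}\label{eq:gysin}
x^j\text{ vanishes on }S^k\times_\Gamma Y\iff\nu(j)\geq k+1 .
\end{equation}

The next lemma is the method of \v Zivaljevi\'c and Schultz \cite{Zi,S1},
in the form that we need.

\begin{lm}\label{lm:schultz}
If $h(\thom(T,H))\geq k\geq\nu(j)$, then $h(B(H))\geq j$.
\end{lm}
\pr Tensor a chain map $C_*(S^k)\ra C_*(\thom(T,H))$ with $C_*(B(T))$ over
$\Gamma$, and then use composition. With respect to $\tau$, this gives
\[
h(S^k\times_\Gamma B(T))\leq h(\thom(T,H)\times_\Gamma B(T))\leq h(B(H)).
\]
The first term is at least $j$ by \eqref{eq:gysin}. \qed

\begin{lm}\label{lm:period}
Let $q$ be a power of $2$ with $q>\dim Y$. If $\nu(j)\geq1$, then
$x^{j+q}=y^qx^j$, and so $\nu(j+q)\geq\nu(j)+q$. If $j>\dim Y$, then
$\nu(j+q)=\nu(j)+q$.
\end{lm}
\pr The equivariant cohomology of $(Y,Y^\Gamma)$ is the cohomology of
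$(Y/\Gamma,Y^\Gamma)$, which vanishes above $\dim Y$. So in those degrees
$R$ embeds in $H^*(Y^\Gamma;\zz)[y]$.

On a component of $Y^\Gamma$ the class $x$ restricts to $x_0$ or to
$x_0+y$, where $x_0$ is a class of that component. Suppose $x^j\in yR$.
Setting $y=0$ gives $x_0^j=0$. Thus $x^j$ restricts to $0$ in the first
case. In the second case $x^q$ restricts to $y^q$. Hence
$x^j(x^q+y^q)=0$.

If $j>\dim Y$, then $\nu(j)\geq1$ by \eqref{eq:gysin} with $k=0$.
Moreover, multiplication by $y^q$ is injective on $R^j$. This gives the
last statement. \qed

\subsection{Completing the proof of the classification.}
$\,$

\noindent{\bf Proof of Theorem~\ref{thm:class}.}
Clearly (a) implies (b). Assume (b). By Theorem~\ref{thm:height}, the
inequality in (c) holds for all large $j$. Now take any $j\geq m-2$. There
is nothing to prove if $\nu(j)=0$. Otherwise Lemma~\ref{lm:period} gives,
for large $t$,
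\[
\nu(j)+tq\leq\nu(j+tq)\leq j+tq-m+2 .
\]
This proves (c). Lemma~\ref{lm:schultz}, with $k=h(\thom(T,H))$ and
$j=k+m-2$, shows that (c) implies (d). Taking $H=K_n$ in (d) gives (a).
Taking $H=T$ and using \eqref{eq:lov} gives $m=h(B(T))+2$. Finally, by
Lemma~\ref{lm:period} it suffices to check (c) for
$j\leq m+\dim Y+q$. \qed

\section{$\thomp$ and the cube of induced subgraphs}

Throughout this section $T$ is triangle-free, $V=V(T)$, and $v=|V|$. For
$S\subseteq V$ put
\[
P_S=\thom(T[S],K_n),\quad Y_S=B(T[S])/\tau,\quad
M_S=\Map_\zz(B(T[S]),S^{n-2}).
\]
The spaces $P_S$ and $M_S$ form cubical diagrams under restriction, and
$\ev$ is a map of cubes. For total fibers and cofibers of cubes we refer
to \cite{MV}.

\subsection{A comparison lemma.}

Call $S$ {\it elementary} if $T[S]$ is edgeless or complete bipartite. In
the edgeless case $P_S$ and $M_S$ are contractible, and $Y_S$ is empty. In
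the other case $Y_S$ is a product of two simplices, and evaluation at one
edge gives homotopy equivalences $P_S\ra S^{n-2}$ and $M_S\ra S^{n-2}$.
For $P_S$, this is seen by moving all vectors on each side linearly to the
vector at the end of that edge.

If $S$ is not elementary, then the complement of $T[S]$ is connected.
Otherwise $S$ would split into two nonempty, completely joined parts, and
both would be independent, as $T$ has no triangles. This is the only use
of that hypothesis. It has two consequences.
\begin{enumerate}
\item[(i)] Every cell of $B(T[S])$ lies in $B(T[S'])$ for some
$S'\subsetneq S$.
\item[(ii)] The total cofiber of the cube $(P_{S'})_{S'\subseteq S}$ is
$(2n-1)$-connected.
\end{enumerate}
To see (ii), recall the complex $\thomp(T[S],K_n)$ of partial colorings
from \cite[Section 3]{BK2}. Its points are the pairs $(s,f)$, where
$s\in\Delta^S$ has support $S'$ and $f\in P_{S'}$. So it is the homotopy
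colimit of the $P_{S'}$ with $S'\neq\emptyset$. Since $P_\emptyset$ is a
point, the total cofiber is its suspension. It is shown in \cite{BK2} that
$\thomp(T[S],K_n)$ is the $n$-fold join of the independence complex
$\Ind(T[S])$. The latter is connected, so the join is $(2n-2)$-connected.

For a space $Z$ let $\wti C_j(Z)=C_{j+1}(CZ,Z)$, where $CZ$ is the cone
and the chains are singular. This complex computes reduced homology. For a
cube $F$ of chain complexes, let $\Tot_SF$ be the total complex of
$(F_{S'})_{S'\subseteq S}$, with $F_{S'}$ shifted up by $|S'|$. For the
cube $\wti C_*(Z_S)$ it computes the reduced homology of the total cofiber.

\begin{lm}\label{lm:compare}
Let $\phi_S:\wti C_*(P_S)\ra F_S$ be a map of cubes of chain complexes,
over $\mathbb Z$ or $\zz$, and let $b\leq2n$. Assume that $\phi_S$ is a
quasi-isomorphism for elementary $S$. Assume also that $H_j(\Tot_SF)=0$
for $j\leq b$ and all other $S$. Then the mapping cone $N_S$ of $\phi_S$
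satisfies $H_j(N_S)=0$ for $j\leq b-|S|$.
\end{lm}
\pr We use induction on $|S|$, and may assume that $S$ is not elementary.
By (ii) and the hypothesis, $\Tot_SN$ has no homology in degrees up to
$b$. By induction, the same holds for its subcomplex formed by the terms
with $S'\subsetneq S$. Hence it holds for the quotient, which is $N_S$
shifted up by $|S|$. \qed

\subsection{Comparison with the mapping space.}
$\,$

\noindent{\bf Proof of Theorem~\ref{thm:stable}.}
Put $c=n-v-1$, so that $c>v$. For a graph of maximal degree $d$, the
complex of $n$-colorings is $(n-d-2)$-connected \cite{CK}. So each $P_S$
is $c$-connected. Each $M_S$ is the space of sections of an
$S^{n-2}$-bundle over a complex of dimension at most $v-2$, so it is
$c$-connected too. One coloring of $T$ provides compatible base points.

Let $S$ be non-elementary, and put $s=|S|$. By (i), $B(T[S])$ is the
union, and hence the homotopy colimit, of the subcomplexes $B(T[S'])$ with
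$S'\subsetneq S$. Therefore the cube $(M_{S'})_{S'\subseteq S}$ has
contractible total fiber.

Write $Q=\Omega^\infty\Sigma^\infty$. By the Freudenthal theorem the maps
$M_{S'}\ra QM_{S'}$ are $(2c+1)$-connected. A total fiber is an $s$-fold
iterated homotopy fiber, and each step lowers the connectivity of a map by
at most one. So the total fiber of $(QM_{S'})$ is $(2c+1-s)$-connected.
Its $i$th homotopy group is the $(i+s)$th stable homotopy group of the
total cofiber of $(M_{S'})$. This cofiber is $c$-connected and $c>s$, so
its stable homotopy groups vanish in all degrees up to $2c$. By the
Hurewicz theorem, so does its reduced homology.

Now apply Lemma~\ref{lm:compare} over $\mathbb Z$, with
$F_S=\wti C_*(M_S)$ and $b=2c$. We get $H_j(M_V,P_V)=0$ for
$j\leq2c-v=2n-3v-2$. Both spaces are simply connected, and the relative
Hurewicz theorem finishes the proof. \qed

\subsection{Comparison with the cochains of $Y$.}

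We now use coefficients in $\zz$. Consider the vector bundle
$B(T)\times_\tau\dr^n_0\ra Y$ of rank $n-1$. Fix a singular cocycle $U$,
vanishing on the complement of the zero section, which represents its Thom
class. Write points of $CP_S$ as $tf$, with $0\leq t\leq1$. The formula
$(tf,\xi)\mapsto(\xi,t\,(f\circ\xi))$ induces a map $e_S$ from
$CP_S\times Y_S$ to the bundle. On $P_S\times Y_S$ it avoids the zero
section. Define
\[
F_{S,j}=C^{n-2-j}(Y_S),\qquad
\phi_S(\alpha)(\beta)=U\bigl((e_S)_*(\alpha\times\beta)\bigr).
\]
The cross product of singular chains is natural, so $\phi$ is a map of
cubes.

If $T[S]$ is edgeless, both complexes are acyclic. If it is complete
bipartite with an edge, both have homology $\zz$ in degree $n-2$ only. In
that case $\phi_S$ evaluates the Thom class on a fiber, so it is a
quasi-isomorphism. For the other $S$, the complex $\Tot_SF$ is acyclic by
(i). Lemma~\ref{lm:compare} gives
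\begin{equation}\label{eq:cone}
H_j(N_V)=0\quad\text{for }j\leq2n-v .
\end{equation}

\noindent{\bf Proof of Theorem~\ref{thm:height}.}
Write $P=P_V$. Since $n\geq v$, we have $P\neq\emptyset$. Both $h(P)$ and
$\nu(n-1)-1$ are at most $n-2$. By \eqref{eq:gysin}, it suffices to show,
for $0\leq k\leq n-2$, that $h(P)\geq k$ if and only if $x^{n-1}$ vanishes
on $S^k\times_\Gamma Y$.

The composition $f\circ\xi$ is invariant under the diagonal action of
$\Gamma$. So $t\,(f\circ\xi)$ is a section, over
$(S^\infty\times CP\times Y)/\Gamma$, of the sum of $n-1$ copies of the
line bundle with class $x$. It is nonzero for $t=1$. Choose a cellular
cocycle representing its relative Euler class. This cocycle is an
equivariant chain map
\[
\Phi:A_*\ra K_*,\qquad A_j=C_{j+1}(CP,P),\quad
K_j=C^{n-2-j}(S^\infty\times Y),
\]
where the chains are now cellular. On homology $\Phi$ agrees with
$\phi_V$, so its mapping cone satisfies \eqref{eq:cone}. The group
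$A_{-1}$ is spanned by the cone point, which $\Phi$ sends to an invariant
cocycle representing $x^{n-1}$.

Let $\varepsilon:C_*(S^k)\ra A_*$ be the equivariant chain map of degree
$-1$ which sends each vertex to the cone point and all other cells to $0$.
We have $A_j=C_j(P)$ for $j\geq0$. So an equivariant null-homotopy of
$\varepsilon$ is the same as an equivariant chain map
$C_*(S^k)\ra C_*(P)$ preserving the augmentation. Thus $h(P)\geq k$ if and
only if $\varepsilon$ is equivariantly null-homotopic.

The complex $C_*(S^k)$ is free over $\Gamma$ and lies in degrees
$0,\dots,k$. By \eqref{eq:cone} the cone of $\Phi$ has no homology in
these degrees. Hence $\varepsilon$ is equivariantly null-homotopic if and
only if $\Phi\varepsilon$ is. Finally, the equivariant homotopy classes of
maps $C_*(S^k)\ra K_*$ of degree $-1$ form the group
\[
H^{n-1}\bigl((S^k\times S^\infty\times Y)/\Gamma\bigr)
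=H^{n-1}(S^k\times_\Gamma Y),
\]
and the class of $\Phi\varepsilon$ is $x^{n-1}$. \qed

\section{Long joins and homotopy test graphs}

In this section $G$ has at least one edge.

\subsection{The long join.}

The following graph imitates the topological join of $r$ copies of $G$.

\begin{df}
For $r\geq1$ and $L\geq3$, the vertices of $J=J_{r,L}(G)$ are the pairs
$(t,g)$, where $t\in\{0,\dots,L\}^r$ has maximal entry $L$, and $g$
assigns a vertex $g_i$ of $G$ to each $i$ with $t_i>0$. Two vertices
$(t,g)$ and $(t',g')$ are adjacent if $|t_i-t'_i|\leq1$ for all $i$, and
$g_ig'_i\in E(G)$ whenever $t_i,t'_i>0$.
\end{df}

\begin{lm}\label{lm:J}
$\,$
\begin{enumerate}
\item[(a)] If $\thom(T,G)$ is $k$-connected, $k\geq-1$, and $L>|V(T)|$,
then $\thom(T,J)$ is $(r(k+2)-2)$-connected.
\item[(b)] $\ind B(J)\leq r(\ind B(G)+1)-1$.
\item[(c)] If there is an $r$-transition from $G$ to $H$, then for all
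large $L$ there is a homomorphism $J\ra H$.
\end{enumerate}
\end{lm}
\pr (a) The functor $\thom(-,J)$ turns disjoint unions into products, and
isolated vertices contribute simplices. So we may assume that $T$ is
connected and has an edge.

For $\emptyset\neq S\subseteq[r]$, let $J_S$ be the subgraph of $J$
induced by the conditions $t_i>0$, $i\in S$. Any two vertices of $J$ which
occur in one cell of $\thom(T,J)$ are at distance at most $|V(T)|<L$.
Hence the subcomplexes $\thom(T,J_{\{i\}})$ cover $\thom(T,J)$. Their
intersections are the complexes $\thom(T,J_S)$.

The projection $J_S\ra G^S$ has a section, given by $t_i=L$ on $S$ and
$t_i=0$ elsewhere. We connect the identity of $J_S$ to the resulting
retraction by a sequence of endomorphisms. First replace $t_i$ by
$\max(t_i,a)$ for $i\in S$, letting $a$ rise from $1$ to $L$. Then replace
$t_i$ by $\min(t_i,a)$ for $i\notin S$, letting $a$ fall from $L$ to $0$.
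Consecutive endomorphisms lie in a common cell of $\thom(J_S,J_S)$. So
$\thom(T,J_S)\ra\thom(T,G^S)$ is a homotopy equivalence. The map
$\thom(T,G^S)\ra\thom(T,G)^S$, which takes marginals, is one as well, with
inverse given by product measures.

These equivalences commute with the inclusions and the projections. By the
comparison lemmas for homotopy colimits \cite{WZZ}, $\thom(T,J)$ is
equivalent to the homotopy colimit of the spaces $\thom(T,G)^S$. That is
the join $\thom(T,G)^{*r}$, which has the stated connectivity.

(b) For $T=K_2$, each of the $r$ covering subcomplexes has a $\zz$-map to
$S^d$, where $d=\ind B(G)$. Extend these maps to odd maps
$B(J)\ra\dr^{d+1}$. They have no common zero.

(c) Let $\sigma$ be the transition. Let $s(t)\in\Delta^{r-1}$ be the
normalization of the vector with entries $\max(t_i-1,0)$. The probability
vector $\sigma(s(t))_g$ is well defined, since it depends only on
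coordinates with $t_i>1$. Send $(t,g)$ to a vertex of $H$ of largest
weight in this vector.

Let $(t,g)$ and $(t',g')$ be adjacent, with images $w$ and $w'$, and put
$S=\{i\mid t_i,t'_i>0\}$. Then $s(t),s(t')\in\Delta^S$, and $g,g'$ are
adjacent in $G^S$. Moreover, $\|s(t)-s(t')\|_1\leq2r/(L-1)$. The weight of
$w'$ in $\sigma(s(t'))_{g'}$ is at least $1/|V(H)|$. For large $L$,
uniform continuity shows that $w'$ has positive weight in
$\sigma(s(t))_{g'}$. Hence $w$ and $w'$ are adjacent. \qed

\subsection{Lower bounds from powers of a graph.}

For $\emptyset\neq S\subseteq[r]$, the projection $G^r\ra G^S$ has a
section, obtained by repeating a coordinate. So $\thom(G^S,H)$ is a
retract of $\thom(G^r,H)$, and it is at least as highly connected.
Retracts were used for a similar purpose in \cite{Ma1}. Extending over the
faces of $\Delta^{r-1}$ in order of dimension, we obtain the following.

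\begin{lm}\label{lm:trans}
If $\thom(G^r,H)$ is $(r-2)$-connected, then there is an $r$-transition
from $G$ to $H$. In particular, $\chi(H)\geq j_r(G)$. \qed
\end{lm}

For $\xi_1,\dots,\xi_r\in B(G)$, let
$\xi_1\otimes\dots\otimes\xi_r\in B(G^r)$ be the pair of product measures.

\begin{lm}\label{lm:jr}
We have $j_r(G)\geq r\,(h(B(G))+1)+1$.
\end{lm}
\pr An $r$-transition $\sigma$ to $K_n$ gives a $\zz$-map
\[
B(G)^{*r}\ra B(K_n),\qquad
\sum s_i\xi_i\mapsto\sigma(s)\circ(\xi_1\otimes\dots\otimes\xi_r).
\]
It is well defined, since the value does not depend on $\xi_i$ when
$s_i=0$. Now use \eqref{eq:join}. \qed

\medskip
Recall that an odd cycle in $G$ gives a $\zz$-map $S^1\ra B(G)$.

\begin{lm}\label{lm:largek}
Let $m=\chi(G)$. If $\thom(G^m,H)$ is $k$-connected and $k\geq m-3$, then
$\chi(H)\geq m+k+1$.
\end{lm}
\pr Put $a=m-2$ and $b=k+1-a\geq0$. Let $\gamma$ swap the last two
coordinates of $G^m$. Let it act on $\Delta^{a-1}*S^b$, trivially on the
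simplex and antipodally on the sphere. We construct an equivariant map
$\sigma:\Delta^{a-1}*S^b\ra\thom(G^m,H)$ which restricts to an
$a$-transition on $\Delta^{a-1}$, and satisfies
\[
\sigma(\Delta^S*S^b)\subseteq\thom(G^{S\cup\{m-1,m\}},H)
\quad\text{for all }S\subseteq[a].
\]
If $a>0$, start with the transition from Lemma~\ref{lm:trans}. Its image
is fixed by $\gamma$. The remaining cells come in free pairs and have
dimension at most $k+1$. The prescribed targets are $\gamma$-invariant and
$k$-connected, so we can extend cell by cell.

Choose $uw\in E(G)$, and let $e\in B(G^2)$ be the edge from $(u,w)$ to
$(w,u)$. Then $\gamma e=\tau e$. Therefore
\[
\sum_{i=1}^as_i\xi_i+s_0z\ \longmapsto\
\sigma\Bigl(\sum_{i=1}^as_i\{i\}+s_0z\Bigr)\circ
(\xi_1\otimes\dots\otimes\xi_a\otimes e)
\]
is a well-defined $\zz$-map $B(G)^{*a}*S^b\ra B(H)$. If $a>0$, then $G$
has an odd cycle. In all cases we get a $\zz$-map $S^{2a+b}\ra B(H)$, and
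$2a+b+2=m+k+1$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:reach}.}
The graphs $G$ and $G^m$ are homomorphically equivalent, so (c) implies
(b). Taking $k=-1$ shows that (b) implies (a).

Assume (a), and let $L$ be large. Parts (c) and (a) of Lemma~\ref{lm:J},
together with the test property of $T$, give
\[
j_r(G)\geq\chi(J_{r,L}(G))\geq\chi(T)+r(k+2)-1=m+(r-1)(k+2)\geq m+r-1 .
\]

Assume (d), and let $\thom(G^m,H)$ be $k$-connected. By
Lemma~\ref{lm:largek} we may assume that $r=k+2$ satisfies
$1\leq r\leq m-2$. By Lemma~\ref{lm:trans} it suffices to show that
$j_r(G)\geq m+r-1$. This is clear for $r=1$, and it is assumed for
$2\leq r\leq m-3$. For $r=m-2$ the graph $G$ has an odd cycle, so
Lemma~\ref{lm:jr} gives $j_r(G)\geq2r+1=m+r-1$. \qed

\section{Checking the criterion}

\subsection{Graphs with large height or large girth.}\label{ss:girth}

By Lemma~\ref{lm:jr},
\begin{equation}\label{eq:suff}
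j_r(G)\geq\chi(G)+r-1\quad\text{whenever}\quad r\,h(B(G))\geq\chi(G)-2 .
\end{equation}
This proves Theorem~\ref{thm:ex}(a). Indeed, $h(B(G))\geq1$ for
non-bipartite $G$, and \eqref{eq:lov} is an equality for Kneser and stable
Kneser graphs, see \cite{Lo,S2}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:ex}(b).}
We use the classical construction of sparse graphs with controlled
colorings, compare \cite{Mu}. Put $\delta=1/(8m)$. Take $m$ parts of size
$N$, and join vertices in different parts independently with probability
$C/N$. Consider the event that two sets of size at least $\delta N/2$ in
different parts have no edge between them. Its probability is at most
$m^24^Ne^{-C\delta^2N/4}$, which tends to $0$ if $C$ is a large constant.
The expected number of cycles below any fixed length is bounded. Delete
one vertex from each of them. We obtain a graph $G$ of large girth, with
parts $V_1,\dots,V_m$, in which any two subsets of density at least
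$\delta$ in different parts are joined by an edge. In a coloring with
fewer than $m$ colors, two parts would share a most frequent color. So
$\chi(G)=m$.

Let $n\leq2m-2$. For a cell $\eta$ of $\thom(G^2,K_n)$, let
$\bar\eta(i,j)$ be the set of colors which occur in the supports at a
fraction at least $2\delta$ of the vertices of $V_i\times V_j$. This set
is nonempty. In a subset of $V_i\times V_j$ of density at least $2\delta$,
a fraction at least $\delta$ of the rows have density at least $\delta$.
Apply the edge property first to the rows, and then within two adjacent
rows. This shows that $\bar\eta(i,j)$ and $\bar\eta(i',j')$ are disjoint
when $i\neq i'$ and $j\neq j'$.

Thus $\eta\mapsto\bar\eta$ is an order-preserving map to the face poset of
$\thom(K_m^2,K_n)$. It preserves dependence on a single coordinate. A
$2$-transition from $G$ to $K_n$ would therefore give one from $K_m$ to
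$K_n$. But $j_2(K_m)\geq2m-1$ by Lemma~\ref{lm:jr}. Hence
$j_r(G)\geq j_2(G)\geq2m-1$ for $r\geq2$, which gives
Theorem~\ref{thm:reach}(d). \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{crl:beyond}.}
Take $G$ as above, with girth at least $5$. In each cell $(A,B)$ of $B(G)$
one of the two sets is a singleton. Label the cell $+2$ if $|A|>1$, and
$-2$ if $|B|>1$. Label the vertices $\pm1$ antipodally. This is an
equivariant order-preserving map to the face poset of a circle with four
cells, so $\ind B(G)\leq1$.

The graph $T=G^m$ is triangle-free, and it is a homotopy test graph by
Theorem~\ref{thm:reach}. The complex $\thom(T,G)$ is nonempty. Now take
$H=J_{k+2,L}(G)$ with $L>|V(T)|$, and apply parts (a) and (b) of
Lemma~\ref{lm:J}. \qed

\subsection{Random graphs.}
$\,$

\noindent{\bf Proof of Theorem~\ref{thm:ex}(c).}
Put $a=2\log_2N$. Write the adjacency matrix of $G=G(N,1/2)$ as
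$A=(\mathbf J+E)/2$, where $\mathbf J$ is the all-ones matrix. With
probability tending to $1$ the following statements hold.
\begin{itemize}
\item $\chi(G)=(1+o(1))N/a$, see \cite{Bo}.
\item Independent sets have size at most $a$, and the clique number tends
to infinity.
\item $\|E\|\leq3\sqrt N$, see \cite{FK}.
\item Any six vertices have at most $N/32$ common non-neighbors.
\end{itemize}
We shall show that $j_2(G)>1.1N/a$. This gives
$j_r(G)\geq\chi(G)+r-1$ for $2\leq r\leq\chi(G)/20$. For larger $r$ we use
\eqref{eq:suff}, since $h(B(G))$ tends to infinity with the clique number.

Let $I$ be an independent set of $G\times G$, with rows $I_u$ and columns
$I^w$. Call a row or column {\it long} if it has at least $4\sqrt N$
points, and {\it full} if it has more than $N/32$. If $uu'\in E(G)$, there
are no edges between $I_u$ and $I_{u'}$, so $|I_u||I_{u'}|\leq9N$ by the
norm bound. Hence there are at most $a$ long rows, and likewise at most
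$a$ long columns.

Let $I'$ consist of the points of $I$ lying in no long row or column. Let
$\rho$ and $\kappa$ be its vectors of row and column sums, so that
$|\rho|^2,|\kappa|^2\leq4\sqrt N|I'|$. Independence gives
\[
0=4\cdot1_{I'}^{\top}(A\otimes A)1_{I'}
=|I'|^2+\rho^\top E\rho+\kappa^\top E\kappa
+1_{I'}^\top(E\otimes E)1_{I'}\geq|I'|^2-33N|I'| .
\]
So at most $33N+aN/16$ points of $I$ lie outside its full rows and
columns.

Suppose $I$ has $p$ full rows and $q$ full columns. For a full row $u$ and
a full column $w$, either $w$ has no neighbor in $I_u$, or $u$ has no
neighbor in $I^w$. The first alternative holds for at most five $w$ per
row, and the second for at most five $u$ per column. Thus $pq\leq5(p+q)$.
It follows that $\min(p,q)\leq10$ and $p+q\leq a+10$.

Now color $G\times G$ with at most $1.1N/a$ colors. Let $P$ and $Q$ be the
sums of $p$ and $q$ over the color classes. For large $N$ we have
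$P+Q\leq1.2N$. Also, fewer than $0.1N^2$ points lie outside the full rows
and columns of their own class. If $|P-Q|\leq2$, then at least
$(N-P)(N-Q)>0.15N^2$ points do so. Therefore $|P-Q|>2$.

Recoloring one vertex changes $P-Q$ by at most $2$, so it preserves the
sign of $P-Q$. But $(P,Q)=(N,0)$ for a coloring by the first coordinate,
and $(P,Q)=(0,N)$ for a coloring by the second. \qed

\subsection{A graph beyond the reach of all homotopy test graphs.}

Let $W_0$ be the complement of $C_7$. Its chromatic number is $4$, and it
is the standard example on which long Mycielskians fail to raise the
chromatic number \cite{Ta}. Let $W$ consist of two copies $W_1,W_2$ of
$W_0$, with all edges between them. Then $\chi(W)=8$.

\begin{lm}\label{lm:W}
The graph $W$ has a $2$-disc of $8$-colorings.
\end{lm}
\pr List the vertices of $W_0$ in the cyclic order of $C_7$. The following
pairs of words are colorings of $W_0\times K_2$:
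\begin{gather*}
(1122334,1122334),\quad(4122344,1122334),\quad(4122344,1113334),\\
(2222222,1113334),\quad(2222222,1111111).
\end{gather*}
Consecutive pairs differ on one side only. So linear interpolation gives a
path $(f^+_s,f^-_s)$, $0\leq s\leq1/2$, in $\thom(W_0\times K_2,K_4)$.
Keep it constant for $1/2\leq s\leq1$, and put $b_0(\pm s)=f^\pm_s$. This
is a $1$-disc of $4$-colorings of $W_0$.

Let $b_1,b_2$ be copies of $b_0$ for $W_1,W_2$, with disjoint palettes.
For $|s|\geq1/2$, the assignment $b_i(s)$ gives all vertices one color
$c_i(s)$, and $c_i(s)\neq c_i(-s)$. For $z=(s_1,s_2)\in[-1,1]^2$ put
$\lambda_i=\max(0,2|s_i|-1)$. For $w\in V(W_i)$, let $b(z)_w$ be the
normalization of
\[
(1-\max(\lambda_1,\lambda_2))\,b_i(s_i)_w
+\lambda_1c_1(s_1)+\lambda_2c_2(s_2).
\]
If $|s_i|\leq1/2$, palette $i$ is used only on $W_i$, according to $b_i$.
Otherwise $b(z)$ and $b(-z)$ use only $c_i(s_i)$ and $c_i(-s_i)$,
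respectively, from that palette. This gives (D1), and (D2) is clear.
Finally, identify the square radially with $D^2$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:ex}(d).}
Take $b$ from Lemma~\ref{lm:W}, satisfying (D3) with constant $\delta$.
Choose an integer $\ell$ and a $\delta$-Lipschitz function
$\rho:[0,\infty)\ra[0,1]$ which equals $1$ on $[0,1]$ and $0$ on
$[\ell-1,\infty)$. Put $z(t)=\rho(|t|)e^{\pi it}$, so that
$|z(t)+z(t+1)|\leq\delta$. Define
\[
\kappa_t(w,w')=
\begin{cases}
b(z(t))_w,&t\geq0,\\
b(z(t))_{w'},&t\leq0.
\end{cases}
\]
By (D2) the two formulas agree for $|t|\leq1$. Evaluate $\kappa_t$ and
$\kappa_{t'}$ at the two ends of an edge of $W\times W$. By (D3), the
supports are disjoint in each of the following cases:
\begin{equation}\label{eq:cases}
|t-t'|=1;\qquad t,t'\geq\ell-1;\qquad t,t'\leq1-\ell .
\end{equation}

Let $Z$ be the shift graph on the increasing sequences
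$a=(a_{-\ell}<\dots<a_\ell)$ in $[M]$. Its edges join $a$ to $a'$ whenever
$a'_i=a_{i+1}$ for all $i<\ell$. By Ramsey's theorem we can choose $M$ so
that $\chi(Z)>7^{14}$. Put $G=Z\times W$. In a $7$-coloring of $G$, two
adjacent vertices of $Z$ would induce the same map $V(W)\ra[7]$, and this
map would be a proper coloring of $W$. Hence $\chi(G)=8$.

For a vertex $a$ of $Z$, let $t(a,s)$ be the piecewise linear function of
$s\in[0,M+1]$ with $t(a,a_i)=i$, which is constant to the left of
$a_{-\ell}$ and to the right of $a_\ell$. For adjacent $a,a'$ and any $s$,
the numbers $t(a,s)$ and $t(a',s)$ satisfy one of the conditions
\eqref{eq:cases}. Therefore
\[
\bigl((a,w),(\tilde a,w')\bigr)\longmapsto\kappa_{t(a,s)}(w,w')
\]
is a path in $\thom(G\times G,K_8)$. At $s=0$ it depends only on the
second factor, and at $s=M+1$ only on the first. So $j_2(G)=8$, and
Theorem~\ref{thm:reach}(d) fails for $r=2$. \qed

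\end{document}
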